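# Morita rigidity and Hopf structures of down-up algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two complex down-up algebras are Morita equivalent only if they are isomorphic. We then show that A(α,β,γ) admits a Hopf algebra structure, or is even Morita equivalent to a Hopf algebra, if and only if (α,β) = (2,−1). This settles a problem of Benkart and Roby and a question of Kirkman and Musson. Finally, we show that exactly three Hopf algebras, up to isomorphism, have a down-up algebra as their underlying algebra.

## 1. Introduction

All algebras are unital ℂ-algebras, Morita equivalences are ℂ-linear, and a *character* is an algebra homomorphism to ℂ. The down-up algebra A(α,β,γ) of Benkart and Roby [BR] has generators d, u and relations

$$d^2u=\alpha dud+\beta ud^2+\gamma d,\qquad du^2=\alpha udu+\beta u^2d+\gamma u. \tag{1}$$

A nonzero γ can be rescaled to any other nonzero value. We have A(2,−1,γ) ≅ U(𝔰𝔩₂) for γ ≠ 0, and A(2,−1,0) ≅ U(𝔥), where 𝔥 is the three-dimensional Heisenberg Lie algebra.

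### Previous results

Benkart and Roby classified the one-dimensional modules and deduced that the conditions γ = 0 and α+β = 1 are isomorphism invariants [BR, Theorem 6.1, Corollary 6.2]. They asked when two down-up algebras are isomorphic (Problem (h)), and when a down-up algebra is a Hopf algebra (Problem (d)).

Problem (h) was solved by Carvalho and Musson [CM] for β ≠ 0, and by Chouhy and Solotar [CS] for β = 0. The algebras A(α,β,γ) and A(α′,β′,γ′) are isomorphic if and only if

> **(P)** γ and γ′ are both zero or both nonzero, and either (α′,β′) = (α,β), or β ≠ 0 and (α′,β′) = (−α/β, 1/β).

The best result on Problem (d) known to me is due to Kirkman and Musson [KM]. Suppose that β ≠ 0 and A(α,β,γ) is a Hopf algebra. They proved that:

- α+β = 1;
- if γ = 0, then (α,β) = (2,−1);
- if γ ≠ 0, then −β is not a root of unity of order at least 3.

This leaves the algebras A(1+r,−r,1) with r = −1 or r not a root of unity, and all the algebras with β = 0. Kirkman and Musson asked specifically about A(0,1,1) ≅ U(𝔬𝔰𝔭(1|2)). Hartwig [H, §4] records this question and leaves it open. Hopf structures on larger algebras were constructed in [BW] and [H].

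### New results

The first theorem strengthens [BR, Corollary 6.2] and the isomorphism theorems of [CM] and [CS]: the module category already determines the algebra.

**Theorem A.** *Two down-up algebras are Morita equivalent if and only if they are isomorphic, that is, if and only if* (P) *holds.*

The second theorem solves Problem (d), in a Morita invariant form.

**Theorem B.** *The following are equivalent.*

1. *A(α,β,γ) admits a Hopf algebra structure.*
2. *A(α,β,γ) is Morita equivalent to a Hopf algebra.*
3. *(α,β) = (2,−1).*

*In particular, U(𝔬𝔰𝔭(1|2)) has no ordinary Hopf algebra structure.*

The third theorem finds all the Hopf structures.

**Theorem C.** *Up to isomorphism, exactly three Hopf algebras are isomorphic as algebras to down-up algebras. Two are U(𝔰𝔩₂) and U(𝔥) with their usual coproducts. The third is the algebra U(𝔥), generated by x, y with z = [x,y] central, where x and z are primitive and*

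$$\Delta(y)=y\otimes1+1\otimes y+x\otimes z. \tag{2}$$

The third Hopf algebra occurs in Zhuang's classification of connected Hopf algebras of Gelfand–Kirillov dimension three [Z]. What is new in Theorem C is the completeness of the list. We make no assumption on the coradical, on bijectivity of the antipode, or on compatibility with a grading.

### Standard facts

We use the following for A = A(α,β,γ).

- The degree filtration has gr A = A(α,β,0) [BR, Theorem 3.1].
- There is an anti-automorphism η of A interchanging d and u [BR, §2].
- A is noetherian if and only if β ≠ 0, and it always has global dimension 3 [KMP, KK].
- If a filtered algebra R has connected, noetherian gr R of finite global dimension, then K₀(R) = ℤ[R] [Q, §6, Theorem 7]. This applies to A when β ≠ 0, and to the Weyl algebra W = ℂ⟨d,u⟩/(du−ud−1).

## 2. Morita equivalences preserve dimension

The first lemma is a case of a theorem of Block [Bl]. We include its short proof.

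**Lemma 1.** *If R is a down-up algebra or R = W, then the map HC₄(ℂ) → HC₄(R) in cyclic homology is bijective.*

*Proof.* The algebra gr R is connected graded of global dimension at most 3, so HHᵢ(gr R) = 0 for i ≥ 4. In each positive weight, HHᵢ(gr R) → HCᵢ(gr R) is onto [L, Theorem 4.1.13]. So the positive weight parts of Connes' complex $C^\lambda(\operatorname{gr}R)$ have no homology in degrees ≥ 4.

These parts are the successive quotients of an exhaustive increasing filtration of $C^\lambda(R)/C^\lambda(\mathbb C)$ starting at zero. Hence this quotient complex also has no homology in degrees ≥ 4. The long exact sequence gives the result. ∎

Let ch: K₀(R) → HC₄(R) be the Chern character. It is natural in R. Its composite with the periodicity map to HC₀(R) = R/[R,R] sends an idempotent matrix to its trace [L, §8.3]. By Lemma 1 we may define rk e ∈ ℂ, for an idempotent matrix e over R, by ch(e) = (rk e) ch(1). Then

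$$\operatorname{tr}e\in(\operatorname{rk}e)\cdot 1+[R,R]. \tag{3}$$

By naturality, rk is preserved by any homomorphism from a down-up algebra to W. Whenever K₀(R) = ℤ[R], we have [e] = (rk e)[R].

Let B be Morita equivalent to a down-up algebra A. Write $B=eM_\ell(A)e$ with e a full idempotent, and let $F(V)=eV^\ell$ be the equivalence. Both F and its inverse preserve finite-dimensionality. The functor

$$J\longmapsto J^\sharp=eM_\ell(J)e$$

is an equivalence of bimodule categories. It gives an isomorphism of ideal lattices that preserves products, and $(\operatorname{Ann}V)^\sharp=\operatorname{Ann}FV$. For an ideal J we have $B/J^\sharp=\bar eM_\ell(A/J)\bar e$.

**Proposition 2.** *Suppose B has a character. Then* rk e = 1*, and the following hold.*

(a) *For finite-dimensional V, we have* dim FV = dim V *and* $\operatorname{Tr}_{FV}(b)=\operatorname{Tr}_V(\operatorname{tr}b)$ *for all b ∈ B.*

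(b) *If 𝔪 is the kernel of a character of A, then* $A/\mathfrak m^k\cong B/(\mathfrak m^\sharp)^k$ *for all k.*

(c) *If B is finitely generated, F induces an isomorphism between the varieties of characters of A and B.*

*Proof.* The trace formula holds because b acts as zero on $(1-e)V^\ell$. Taking b = e and using (3) gives dim FV = (rk e) dim V. Since A has the character d, u ↦ 0, the number rk e is a positive integer. Since B has a character, it equals 1. This proves (a).

Over the local ring $A/\mathfrak m^k$, the idempotent ē has rank one, so it is conjugate to a diagonal matrix unit. This proves (b).

Over the abelianization $A^{ab}$, the idempotent ē has rank one at every maximal ideal. So a ↦ aē is an isomorphism $A^{ab}\to\bar eM_\ell(A^{ab})\bar e$, and it matches each character χ with Fχ. The target is a commutative quotient of B. By (a), every character of B factors through it. This proves (c). ∎

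**Lemma 3.** *Let 𝔪 be the kernel of a character d ↦ a, u ↦ b of A. Then* dim A/𝔪³ = 7 *if and only if the relations* (1)*, written in x = d−a and y = u−b, are homogeneous cubic. In that case they are the relations of A(α,β,0) in x, y.*

*Proof.* The algebra ℂ⟨x,y⟩/(x,y)³ has dimension 7. So dim A/𝔪³ = 7 exactly when both relations lie in (x,y)³. The relations have degree 3, and translating the generators does not change their cubic parts. ∎

## 3. The algebras with α+β = 1 and γ ≠ 0

Apart from U(𝔰𝔩₂), these are the algebras Aᵣ = A(1+r, −r, 1−r) with r ≠ 1. Put w = 1−du+ud. Then Aᵣ has the presentation

$$du-ud=1-w,\qquad dw=rwd,\qquad wu=ruw. \tag{4}$$

It is spanned by the monomials $u^iw^jd^k$. Those with j ≥ 1 span the ideal (w), and Aᵣ/(w) = W. With $[i]=1+r+\dots+r^{i-1}$, induction gives

$$du^i=u^id+u^{i-1}(i-[i]w)\qquad(i\ge1). \tag{5}$$

The finite-dimensional simple modules were described in [CM, §2]. We rederive them because we need their traces.

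**Lemma 4.** *Let r ≠ 0, 1.*

(a) *Aᵣ has at most one simple module Vₙ of each dimension n. If Vₙ exists then rⁿ ≠ 1. For all sufficiently large n the converse holds.*

(b) *For each a ∈ Aᵣ there are constants $g_1,\dots,g_K$ such that, whenever Vₙ exists,*

$$\operatorname{Tr}_{V_n}(a)=\sum_{k=1}^K g_k\,n^k\,\frac{r^{nk}-1}{(r^n-1)^k}.$$

(c) *Some element of Aᵣ has trace n²(rⁿ+1)/(rⁿ−1) on every Vₙ.*

*Proof.* Put N = ud + w/(r−1). By (4), [N,u] = u, [N,d] = −d and [N,w] = 0.

(a) These relations show that d and u are nilpotent on any finite-dimensional module V. Suppose V is simple. The space ker d is w-stable, so it contains v₀ ≠ 0 with wv₀ = (r−1)νv₀ for some ν ∈ ℂ. For $v_i=u^iv_0$ we have

$$Nv_i=(\nu+i)v_i,\qquad wv_i=r^i(r-1)\nu v_i,\qquad dv_i=\bigl(i-(r^i-1)\nu\bigr)v_{i-1}.$$

Let n be least with vₙ = 0. Then v₀, …, vₙ₋₁ is a basis of V, and dvₙ = 0 forces rⁿ ≠ 1 and ν = n/(rⁿ−1).

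Conversely, if rⁿ ≠ 1 these formulas define an n-dimensional module. It is simple unless

$$i(1-r^n)=n(1-r^i)\quad\text{for some }0<i<n. \tag{6}$$

If |r| = 1, then (6) puts $r^i$ and rⁿ on the same open ray from 1. Such a ray meets the unit circle at most once. So $r^i=r^n$, and then i = n, a contradiction.

If |r| < 1, then (6) gives i ≥ n(1−|r|)/2 and

$$1\le n-i=|nr^i-ir^n|\le 2n|r|^i.$$

This is impossible for large n. The case |r| > 1 follows from $A_r\cong A_{1/r}$.

(b) The monomial $u^iw^jd^k$ has trace zero unless i = k. If i = k, it is a polynomial G(N,w). This follows by induction from ud = N − w/(r−1) and u G(N,w) d = G(N−1, r⁻¹w) ud.

For each j, the operator $f(X)\mapsto r^jf(X+1)-f(X)$ is surjective on ℂ[X]. So G(X,Y) = P(X+1, rY) − P(X,Y) for some polynomial P. The trace of G(N,w) on Vₙ is therefore a telescoping sum. Since ν+n = rⁿν, it equals g(rⁿν) − g(ν), where g(X) = P(X,(r−1)X). This is the stated formula.

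(c) The trace of 2N+1 is 2nν + n² = n²(rⁿ+1)/(rⁿ−1). ∎

## 4. Proof of Theorem A

Let A = A(α,β,γ) and A′ = A(α′,β′,γ′) be Morita equivalent. We apply Proposition 2 with B = A′. Being noetherian is Morita invariant, so β = 0 if and only if β′ = 0.

### 4.1. The case γγ′ = 0

Assume γ = 0. We adapt an argument from [CM, §4]; see also [BeZ].

Let 𝔪 = (d,u) and $\mathfrak m'=\mathfrak m^\sharp$. Then dim A′/𝔪′³ = dim A/𝔪³ = 7. By Lemma 3 we may identify A′ with A(α′,β′,0) so that 𝔪′ is the ideal generated by d and u.

Now take an isomorphism A/𝔪⁴ ≅ A′/𝔪′⁴ and pass to the associated graded algebras for the radical filtrations. We obtain a linear isomorphism between the spaces of generators that carries the cubic relations of A onto those of A′. So A ≅ A′.

From now on γγ′ ≠ 0. The variety of characters of A is a single point if α+β = 1. Otherwise it is the disjoint union of the trivial character d, u ↦ 0 and the curve

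$$\chi_t:\ d\mapsto t,\quad u\mapsto\kappa/t\qquad(t\in\mathbb C^\times),\qquad \kappa=\frac{\gamma}{1-\alpha-\beta}.$$

Hence α+β = 1 if and only if α′+β′ = 1.

### 4.2. The case α+β ≠ 1

Put p(X) = X²−αX−β, so that p(1) ≠ 0. For t ≠ t′, an extension of $\chi_t$ by $\chi_{t'}$ has the form

$$d\mapsto\begin{pmatrix}t'&x\\0&t\end{pmatrix},\qquad u\mapsto\begin{pmatrix}\kappa/t'&y\\0&\kappa/t\end{pmatrix}.$$

Substitute these matrices into (1). The upper right entry of the first relation is

$$t^2\,p(t'/t)\Bigl(\frac{\kappa x}{tt'}+y\Bigr),$$

and that of the second is κ/(tt′) times this. The split extensions form the line κx/(tt′) + y = 0. Therefore

$$\operatorname{Ext}^1_A(\chi_t,\chi_{t'})\ne0\iff p(t'/t)=0\qquad(t\ne t').$$

By Proposition 2(c), F acts on the curves of characters by $t\mapsto ct^{\pm1}$. So the set of nonzero roots of X²−α′X−β′ is either the set of nonzero roots of p or the set of their inverses.

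If β ≠ 0, this gives (P). If β = 0, it gives α = α′ = 0 or $\alpha'=\alpha^{\pm1}$. It remains to prove α = α′ when β = β′ = 0 and α, α′ ∉ {0, 1, −1}.

### 4.3. Distinguishing α from α⁻¹ when β = 0

Take γ = γ′ = 1. Following [CS], put ω = du−αud−1. The relations (1) become dω = 0 = ωu. Let I = (ω). By [CS, §2], the monomials $u^i\omega^jd^k$ form a basis of A, and those with j ≥ n form a basis of Iⁿ for n ≥ 1. Primes denote the corresponding objects for A′.

**Step 1: $I^\sharp=I'$.** Let $J=\bigcap_t\ker\chi_t$, which contains I. We have $J^\sharp=J'$, so it suffices to show that $I=\bigcap_nJ^n$.

Let h = du−ud ∈ J. Then hω = (1+ω)ω, so ω = (h−ω)ω ∈ Jω. Hence I ⊆ Jⁿ for all n.

Conversely, R = A/I is the quantum Weyl algebra, whose associated graded algebra is a domain. In R, the element h has degree 2 and satisfies dh = αhd and hu = αuh. Also $R/hR\cong\mathbb C[t^{\pm1}]$, so J/I = hR. By degree, $\bigcap_nh^nR=0$. Hence $\bigcap_nJ^n\subseteq I$.

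**Step 2: the bimodule endomorphisms of I.** Define nonzero polynomials in ω by λ₀ = 1+ω and λᵢ = αλᵢ₋₁+1. For f ∈ ωℂ[ω], induction gives

$$df=0,\qquad du^if=u^{i-1}\lambda_{i-1}f\quad(i\ge1). \tag{7}$$

Since η fixes ω, there are mirror formulas for right multiplication by u. It follows that

$$T:\ u^i\omega^jd^k\longmapsto u^i\omega^{j+1}d^k\qquad(j\ge1)$$

is a bimodule endomorphism of I. Moreover I is free over ℂ[T], and TI = I².

Any bimodule endomorphism of I is determined by the image of ω. This image is killed by d on the left and by u on the right. By (7) and its mirror, it lies in ωℂ[ω]. So the algebra of bimodule endomorphisms of I is ℂ[T].

The equivalence ♯ therefore induces an isomorphism ℂ[T] → ℂ[T′], say T ↦ aT′+b with a ≠ 0. From TI = I² we get (aT′+b)I′ = T′I′, so b = 0.

**Step 3: an invariant ratio.** Suppose ω acts on a module V as a nonzero operator with ω² = τω. Then τ = τ(V) is the unique scalar such that the ideal (T−τ)I annihilates V. By Step 2, τ(FV) = τ(V)/a.

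The only one-dimensional module with IV ≠ 0 is the trivial one, and it has τ = −1.

Let V be a two-dimensional simple module with IV ≠ 0. Choose an ω-eigenvector v₀ ∈ ωV, with eigenvalue τ. Then dv₀ = 0 and V = ℂ[u]v₀, so v₀ and v₁ = uv₀ form a basis. We have dv₁ = (1+τ)v₀ and ω = diag(τ,0), so τ ≠ 0.

Since uv₁ ∈ ker ω = ℂv₁, we have duv₁ ∈ ℂv₀. But ωv₁ = 0 gives duv₁ = (α(1+τ)+1)v₁. Hence τ = −1−α⁻¹. Such a module exists: take uv₀ = v₁, uv₁ = 0, dv₀ = 0 and dv₁ = −α⁻¹v₀.

As F preserves dimension, it preserves the ratio of these two values of τ. Thus 1+α⁻¹ = 1+α′⁻¹, and α = α′.

### 4.4. The case α+β = 1

Put r = −β and s = −β′. We must show that s = r or rs = 1. We may assume that rs ≠ 0 and that r, s are not both 1. By symmetry, assume s ≠ 1.

By Proposition 2(a), the two algebras have the same set Σ of dimensions of finite-dimensional simple modules. Each has just one simple module of each dimension in Σ. By Lemma 4(c) for A′ and Proposition 2(a), there is a ∈ A with

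$$\operatorname{Tr}_{V_n}(a)=n^2\,\frac{s^n+1}{s^n-1}\qquad(n\in\Sigma). \tag{8}$$

Recall that the sequences $n\mapsto n^k\lambda^n$, for k ≥ 0 and λ ≠ 0, are linearly independent on any half-line of integers.

Suppose r = 1, so A ≅ U(𝔰𝔩₂) and Σ contains every n ≥ 1. The weight zero part of U(𝔰𝔩₂) is generated by the Cartan element and the Casimir element. So the left side of (8) is a polynomial P(n). The identity P(n)(sⁿ−1) = n²(sⁿ+1) forces both P(n) = n² and P(n) = −n². Hence r ≠ 1.

By Lemma 4(a), r = −1 if and only if Σ contains no even number, and the same holds for s. So we may assume r, s ≠ −1.

Insert Lemma 4(b), with K ≥ 2, into (8), and multiply by $(s^n-1)^2(r^n-1)^K$. The resulting identity has no denominators. It holds for all large n: if sⁿ = 1 both sides vanish, and otherwise n ∈ Σ.

By linear independence we may compare the coefficients of n², and the resulting identity holds for every n. Hence

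$$\frac{s^n+1}{s^n-1}=g_2\,\frac{r^n+1}{r^n-1}\qquad\text{whenever }r^n\ne1\ne s^n.$$

Dividing the equation for n = 2 by the one for n = 1 gives (s²+1)/(s+1)² = (r²+1)/(r+1)². Thus s+s⁻¹ = r+r⁻¹, and $s=r^{\pm1}$. This proves Theorem A. ∎

## 5. Proof of Theorem B

The implications (3) ⇒ (1) ⇒ (2) are clear. Let $H=eM_\ell(A)e$ be a Hopf algebra Morita equivalent to A = A(α,β,γ). The counit ε is a character, so Proposition 2 applies. We use Sweedler notation Δh = Σ h₁⊗h₂.

### 5.1. Reduction to Aᵣ

For noetherian A = H, the conclusion of this step is in [KM].

For a character χ of H, the winding automorphism h ↦ Σ h₁χ(h₂) carries ker χ to ker ε. By Proposition 2(b), $\dim A/\mathfrak m^k$ is therefore the same for all kernels 𝔪 of characters of A.

Suppose γ = 0. Then dim A/𝔪³ = 7 at the trivial character, hence also at the character d ↦ 1, u ↦ 0. With d = 1+x, the first relation in (1) is

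$$(1-\alpha-\beta)u+(2-\alpha)xu-(\alpha+2\beta)ux+\text{cubic terms}.$$

Lemma 3 gives (α,β) = (2,−1).

Suppose γ ≠ 0 and α+β ≠ 1. Then 𝔪 = 𝔪² for 𝔪 = (d,u), by (1). But 𝔪 ≠ 𝔪² for $\mathfrak m=\ker\chi_t$, as one sees in the quotient $\mathbb C[t^{\pm1}]$. This is a contradiction.

It remains to exclude A = Aᵣ with r ≠ 1, including r = 0. For the rest of this section let I = (w) and $\overline H=H/I^\sharp$, and let $\pi:H\to\overline H$ be the quotient map. The algebra $\overline H$ is Morita equivalent to W, so it is nonzero and has no character.

### 5.2. Homomorphisms to a Weyl skew field

Let D₁ and D be the quotient division rings of W and W⊗W. Then $D_1^{op}\cong D_1$ and D₁⊗D₁ ⊆ D. We claim that

$$x,y\in D^\times,\quad q\in\mathbb C,\quad xy=qyx\quad\Longrightarrow\quad q=1. \tag{9}$$

Indeed, gr(W⊗W) is a commutative domain. So the principal symbol extends to a homomorphism from $D^\times$ to an abelian group, and this homomorphism is injective on $\mathbb C^\times$.

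The image ē of e over W has rk ē = 1, so [ē] = [W] in K₀(W). Consequently

$$\overline H=\bar eM_\ell(W)\bar e\ \subseteq\ \bar eM_\ell(D_1)\bar e\ \cong\ D_1.$$

Thus both $\overline H^{op}$ and $\overline H\otimes\overline H$ embed in D.

**Lemma 5.** *Every algebra homomorphism φ: H → D either kills $I^\sharp$ or has image ℂ.*

*Proof.* Let Q be the ideal of A with $Q^\sharp=\ker\varphi$. It is prime, since ker φ is prime.

Let $X=A^\ell e$, an (A,H)-bimodule of row vectors. Then $X\otimes_H-$ is inverse to F. The A-module $X\otimes_HD$ has annihilator Q, and it is a right D-vector space of some finite dimension k ≥ 1. So A/Q embeds in $M_k(D)$.

Suppose r ≠ 0. Then K₀(A) = ℤ[A] and rk e = 1, so the right modules $eA^\ell$ and A are stably isomorphic. Applying $-\otimes_AX$ shows that the right H-modules H and X are stably isomorphic. Hence k = 1 and A/Q ⊆ D. By (4) and (9), either w ∈ Q or d, u ∈ Q. In the first case φ kills $I^\sharp$. In the second, Q and ker φ have codimension one.

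Suppose r = 0 and I ⊄ Q. By (5) and dw = 0,

$$d^iu^iw=w\prod_{j=1}^i(j-w),\qquad d^{i+1}u^iw=0. \tag{10}$$

So each element of I is killed on the left by a power of d. The kernels of the powers of a k×k matrix stabilize by the k-th power, so $d^kI\subseteq Q$. Since Q is prime, $d^k\in Q$. The mirror argument gives $u^k\in Q$.

By (10) with i = k, the element w is algebraic modulo Q. Since the monomials $u^aw^bd^c$ span A, the algebra A/Q is finite-dimensional. Then φ(H) is a finite-dimensional domain, so it equals ℂ. ∎

### 5.3. The contradiction

Apply Lemma 5 to the two algebra homomorphisms

$$\varphi_1=\pi S:H\to\overline H^{op},\qquad \varphi_2=(\pi\otimes\pi)\Delta:H\to\overline H\otimes\overline H.$$

If φ₁ were a character, its convolution inverse π would be the character φ₁S. If φ₂ were a character, then for every h ∈ H

$$1\otimes\pi(h)=\sum\bigl(\pi S(h_1)\otimes1\bigr)\varphi_2(h_2)\in\overline H\otimes1,$$

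so again π would take values in ℂ. Both are impossible, since $\overline H\ne\mathbb C$.

Hence φ₁ and φ₂ both kill $I^\sharp$. In other words,

$$S(I^\sharp)\subseteq I^\sharp,\qquad \Delta(I^\sharp)\subseteq I^\sharp\otimes H+H\otimes I^\sharp.$$

For $h\in I^\sharp$ it follows that $\varepsilon(h)1=\sum S(h_1)h_2\in I^\sharp$, so ε(h) = 0. Thus ε induces a character of $\overline H$. This contradiction proves Theorem B. ∎

## 6. Proof of Theorem C

The coproduct (2) respects the relations of U(𝔥) and is coassociative. The counit kills x, y, z, and the antipode is given by S(x) = −x, S(z) = −z, S(y) = −y+xz. This Hopf algebra is not cocommutative, and U(𝔰𝔩₂) ≇ U(𝔥) as algebras. So the three listed Hopf algebras are distinct.

By Theorem B, it remains to classify the Hopf structures on the algebras U(𝔰𝔩₂) and U(𝔥). In both algebras every unit is a scalar.

### 6.1. The algebra H = U(𝔰𝔩₂)

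**Step 1: S² = id.** The antipode of a semiprime noetherian Hopf algebra is bijective [Sk]. Brown and Zhang [BrZ] proved the following. For a noetherian AS-Gorenstein Hopf algebra with bijective antipode, the rigid dualizing complex is a shift of the regular bimodule twisted on one side by S²ξ, where ξ is a winding automorphism.

Our algebra has only one character. So its counit is the usual one, it is AS-Gorenstein, and ξ = id. The rigid dualizing complex depends only on the algebra. Comparing with the usual Hopf structure shows that S² is inner. Hence S² = id.

**Step 2: tensor products.** This step and the next follow a familiar pattern from the study of quantum SL₂; compare [Bi].

Finite-dimensional H-modules are semisimple, with one simple module Vₙ of each dimension n. Thus V = V₂ is self-dual. So the multiplicity of Vₘ in V⊗Vₙ equals that of Vₙ in V⊗Vₘ.

We claim that V⊗Vₙ ≅ Vₙ₋₁ ⊕ Vₙ₊₁ for n ≥ 2. By induction and this symmetry, starting from V⊗V₁ = V₂, the module V⊗Vₙ contains Vₙ₋₁ once and no other Vₘ with m < n. The complement has dimension n+1 < 2n, and its simple summands have dimension at least n. So it is Vₙ₊₁.

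The even tensor powers of V therefore contain every Vₙ with n odd. The common annihilator of these modules is zero. Indeed, a nonzero ideal of U(𝔰𝔩₂) contains a nonzero polynomial in the Casimir element [D, 4.2.2], and the Casimir element takes infinitely many values on them.

**Step 3: cocommutativity.** Let ρ: H → M₂(ℂ) afford V. Self-duality gives an invertible matrix E with

$$\rho(h)^{T}E=E\rho(Sh)\qquad(h\in H).$$

Since S² = id, the transpose $E^T$ satisfies the same identity. By Schur's lemma, $E^T=\sigma E$ with σ = ±1. After a change of basis, $E=\begin{pmatrix}0&1\\ \sigma&0\end{pmatrix}$.

Regard ρ as a matrix over the convolution algebra $H^*$. Its inverse is ρS, so

$$\rho=\begin{pmatrix}a&b\\c&f\end{pmatrix},\qquad \rho^{-1}=E^{-1}\rho^TE=\begin{pmatrix}f&\sigma b\\ \sigma c&a\end{pmatrix}.$$

The equations ρρ⁻¹ = ρ⁻¹ρ = 1 give af = fa and bc = cb. They also show that each of a, f commutes with each of b, c up to the factor −σ.

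Consider a monomial with i letters from {a,f} and j letters from {b,c}, and another with i′ and j′ such letters. They commute up to $(-\sigma)^{ij'+ji'}$. This factor is 1 if both monomials have even length.

So the matrix coefficients of the even tensor powers of V commute with each other. By Step 2 they separate the elements of H. Hence H is cocommutative.

Grouplike elements are units, so the only one is 1. By the Cartier–Gabriel–Kostant theorem [M, §5.6], H ≅ U(𝔤) as a Hopf algebra for some Lie algebra 𝔤. Here dim 𝔤 = GKdim H = 3, and 𝔤 = [𝔤,𝔤] because H has only one character. Thus 𝔤 ≅ 𝔰𝔩₂.

### 6.2. The algebra H = U(𝔥)

Let z span the centre of 𝔥, and put K = ℂ[z]. The commutator ideal zH is a Hopf ideal. So H/zH = 𝒪(G) for an algebraic group G whose underlying variety is the affine plane. Let π: H → 𝒪(G) be the quotient map.

The group G is connected of dimension 2, hence solvable. It has no nontrivial homomorphism to $\mathbb C^\times$, so it is unipotent. Thus G ≅ (ℂ²,+), and 𝒪(G) = ℂ[t₁,t₂] with t₁, t₂ primitive.

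The group G acts rationally on H by the winding automorphisms $R_g=(\mathrm{id}\otimes g)\Delta$ and $L_g=(g\otimes\mathrm{id})\Delta$. Both lift the translation action on 𝒪(G), and

$$\Delta R_g=(1\otimes R_g)\Delta,\quad \Delta L_g=(L_g\otimes1)\Delta,\quad (R_g\otimes1)\Delta=(1\otimes L_g)\Delta,\quad R_gS=SL_{g^{-1}}. \tag{11}$$

**Step 1: z is primitive.** Every automorphism of H preserves zH, so it multiplies z by a scalar. Since G is unipotent, both actions fix z.

If f is fixed by either action, then π(f) is constant. So f = c+zf₁, where c ∈ ℂ and f₁ is fixed and of smaller degree. By induction, each action has fixed ring K.

By (11), Δ(K) ⊆ (H⊗K) ∩ (K⊗H) = K⊗K, and S(K) ⊆ K. So K is a Hopf subalgebra. The only algebraic group law on the affine line with identity 0 is addition. Since ε(z) = 0, the element z is primitive.

**Step 2: adapted generators.** The map

$$H\otimes_KH\to H\otimes\mathcal O(G),\qquad a\otimes b\mapsto\sum ab_1\otimes\pi(b_2),$$

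is bijective, with inverse a⊗π(b) ↦ Σ aS(b₁)⊗b₂. It is equivariant when G acts on the second factors, by R and by translation respectively. Since K is a direct summand of H as a K-module, (H,R) is a direct summand of a sum of copies of 𝒪(G). So it is an injective rational G-module.

The inclusion ℂ → H therefore extends to a G-map ℂ ⊕ ℂt₁ ⊕ ℂt₂ → H. This gives x₁, x₂ ∈ H with

$$R_gx_j=x_j+t_j(g).$$

Subtracting scalars, we may assume ε(xⱼ) = 0.

The K-linear map K⊗𝒪(G) → H given by $t_1^it_2^j\mapsto x_1^ix_2^j$ is equivariant and bijective on invariants. Every nonzero rational G-module has a nonzero invariant, so this map is injective. Its source is an injective G-module, so its image has a G-stable complement. The complement has no invariants and is zero. Thus the monomials $x_1^ix_2^j$ form a K-basis of H.

The element [x₁,x₂] is invariant, so it lies in K. It also generates the commutator ideal zH. Hence it is a nonzero scalar multiple of z.

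**Step 3: the coproduct.** Put ξⱼ = Δxⱼ − 1⊗xⱼ. By (11), ξⱼ is fixed by $1\otimes R_g$, so ξⱼ ∈ H⊗K. It is then also fixed by $1\otimes L_g$, and (11) gives

$$(R_g\otimes1)\xi_j-\xi_j=1\otimes(L_gx_j-x_j).$$

Both sides lie in 1⊗K. View ξⱼ as an ordered polynomial in x₁⊗1 and x₂⊗1, with coefficients in K⊗K. Every translation of the variables changes it by a constant, so it has degree at most one.

Write **x** for the row vector (x₁,x₂). We have shown that

$$\Delta\mathbf x=1\otimes\mathbf x+(\mathbf x\otimes1)\,M(1\otimes z)+\phi(z\otimes1,\,1\otimes z),$$

where M is a polynomial 2×2 matrix and φ is a polynomial row vector. The counit axiom gives M(0) = 1 and φ(0,b) = 0. Coassociativity gives

$$M(b+c)=M(b)M(c),\qquad \phi(a,b)M(c)+\phi(a+b,c)=\phi(b,c)+\phi(a,b+c).$$

Let ψ be the polynomial row vector with ψ(0) = 0 and ψ′(b) = (∂φ/∂a)(0,b). Differentiate the second identity in a at a = 0, and integrate in b from 0. The result is

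$$\phi(b,c)=\psi(b+c)-\psi(c)-\psi(b)M(c).$$

Replacing **x** by **x** − ψ(z), we may therefore assume φ = 0.

The first identity gives M(z) = exp(zC) for a constant matrix C. Since M is polynomial, C is nilpotent, so M(z) = 1+zC.

If C = 0, then x₁ and x₂ are primitive, and H is the usual Hopf algebra U(𝔥).

If C ≠ 0, make a linear change of x₁, x₂ so that C is strictly upper triangular, and rescale z so that z = [x₁,x₂]. Then x₁ is primitive and

$$\Delta x_2=x_2\otimes1+1\otimes x_2+c\,x_1\otimes z,\qquad c\ne0.$$

Multiplying both x₁ and z by a square root of c gives (2). This proves Theorem C. ∎
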